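\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deciding quasiperiodicity for morphisms and their fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one can decide whether a morphism maps some non-quasiperiodic word to a quasiperiodic one: the problem is PSPACE-complete, for finite words as well as for infinite words. We also decide whether the infinite word generated by a morphism is quasiperiodic, and we prove two conjectures of Lev\'e and Richomme.

\medskip
Keywords: quasiperiodicity, morphisms, bifix codes, word equations, return words
\end{abstract}

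\section{Introduction}

For each kind of repetition in words, a basic problem is to recognize the morphisms that never create it. The classical example is Crochemore's test for square-free morphisms \cite{Cro}. Here the repetition is quasiperiodicity, defined by Apostolico and Ehrenfeucht \cite{AE} for finite words and by Marcus \cite{Mar} for infinite words: a word is quasiperiodic when the occurrences of some shorter finite word cover all its positions.

Following Lev\'e and Richomme \cite{LR13}, a morphism is \emph{weakly quasiperiodic} on finite (resp.\ infinite) words if it maps at least one non-quasiperiodic finite (resp.\ infinite) word to a quasiperiodic word. We call such a word a \emph{witness}. The morphism is \emph{strongly quasiperiodic} if every non-quasiperiodic word is a witness. After treating Sturmian morphisms in \cite{LR07} (with a slightly different terminology), these authors proved in \cite{LR13} that strong quasiperiodicity is decidable. They left four problems open, of which the last two also appear in N\'eraud's list \cite{Ner}.
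\begin{enumerate}
\item Is weak quasiperiodicity decidable, on finite words and on infinite words?
\item (Conjecture) A morphism that has an infinite witness has an ultimately periodic one.
\item (Conjecture) If $f^\omega(a)$ is quasiperiodic and $f(a)$ is not a power of $a$, then $f$ is weakly quasiperiodic on infinite words.
\item Is it decidable whether $f^\omega(a)$ is quasiperiodic?
\end{enumerate}
The paper \cite{LR13} gives sufficient conditions for weak quasiperiodicity. It proves the first conjecture when the quasiperiod is at most half as long as the image of each letter, and the second when all letters are growing and $f^\omega(a)$ is not periodic. For automatic and Fibonacci-automatic words, quasiperiodicity can be tested by first-order decision procedures, as in \cite{DMSS}. We know of no further progress on the general problems, and we solve all four.

Sections~\ref{s:gen} and~\ref{s:cov} contain preliminaries. In Sections~\ref{s:fin} and~\ref{s:inf}, we attach a graph to each candidate quasiperiod $q$ and we characterize weak quasiperiodicity by patterns in these graphs (Theorems~\ref{t:fin} and~\ref{t:inf}). This proves the first conjecture. The size of the patterns does not depend on $q$, and no minimality is required of $q$, so the patterns can be described by word equations. Dispensing with minimality is the delicate point for infinite words.

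Our main result (Theorem~\ref{t:main}) states that both versions of the first problem are PSPACE-complete. In particular, and in contrast with square-freeness, it is not enough to test words of polynomial length. Section~\ref{s:fix} settles the two problems on fixed points (Theorems~\ref{t:conj} and~\ref{t:fix}).

\section{Generalities}\label{s:gen}

For basic notions on words we refer to \cite{Lot}. Alphabets are finite and $\eps$ is the empty word. Positions are numbered from $0$, and $z[i,j)$ is the factor of $z$ occupying positions $i,\ldots,j-1$. An infinite word is \emph{periodic} if it is of the form $y^\omega$, and \emph{ultimately periodic} if it is of the form $xy^\omega$. A non-empty finite word is \emph{primitive} if it is not a power of a shorter word, and \emph{unbordered} if none of its non-empty proper prefixes is a suffix.

We use the following classical facts. A word with periods $p$ and $p'$ and of length at least $p+p'$ has period $\gcd(p,p')$ (Fine and Wilf's theorem). A primitive word $\rho$ occurs in $\rho^\omega$ only at multiples of $|\rho|$. For any order on the letters, the least conjugate of a primitive word, which is a Lyndon word, is unbordered.

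As in \cite{LR13}, morphisms $f:A^*\to B^*$ are always non-erasing. They are given by the list of the words $f(a)$, $a\in A$. The morphism $f$ is \emph{bifix} if, for distinct letters $a$ and $b$, $f(a)$ is neither a prefix nor a suffix of $f(b)$. When $A=B$ and $f(a)\in aA^+$, the limit of the words $f^n(a)$ is a fixed point of $f$, denoted $f^\omega(a)$.

\section{Covers and their occurrences}\label{s:cov}

A non-empty finite word $q$ \emph{covers} a non-empty finite or infinite word $z$ if each position of $z$ lies in an occurrence of $q$. If moreover $q\ne z$, then $z$ is \emph{quasiperiodic} and $q$ is a \emph{quasiperiod} of $z$. In that case $f(q)$ is a quasiperiod of $f(z)$ for every morphism $f$. A \emph{covering sequence} is an increasing sequence of occurrences of $q$ which together contain all positions of $z$. It need not include every occurrence.

A \emph{step} of $q$ is a non-empty prefix $r$ of $q$ such that $q$ is a prefix of $rq$, that is, such that $|r|$ is a period of $q$. The infinite words covered by $q$ are the products $r_1r_2\cdots$ of steps, and the finite ones are the words $r_1\cdots r_kq$ with $k\geq 0$. These factorizations correspond to the covering sequences, whose occurrences start at the positions $|r_1\cdots r_i|$.

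Call a set $Y$ of non-empty words \emph{compatible} if, for all $y,y'\in Y$, $y$ is a prefix of $y'y$, or equivalently of $y'^\omega$.

\begin{fact}\label{f:comp}
The steps of a word form a compatible set. If $Y$ is compatible, each word of $Y$ is a prefix of each word of $Y^\omega$. If $Y$ is also finite, its longest word covers each word of $Y^\omega$.
\end{fact}

\begin{proof}
If $r$ and $r'$ are steps of $q$, then $r$ is a prefix of $q$, which is a prefix of $r'^\omega$. If $Y$ is compatible, then $y$ is a prefix of $y_1\cdots y_ny$ for all $y,y_1,\ldots,y_n\in Y$, by induction on $n$. So $y$ occurs at the beginning of each factor $y_i$ of a product $y_1y_2\cdots$, and both claims follow.
\end{proof}

An occurrence of $q$ at position $j$ is \emph{removable} if $q$ also occurs at positions $i$ and $k$ with $i<j<k$ and $k-i\le|q|$. An occurrence which is not removable belongs to every covering sequence.

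\begin{lemma}\label{l:three}
Let $\rho$ be the shortest step of $q$ (a primitive word) and let $\pi=|\rho|$.
\begin{enumerate}
\item If $q$ occurs in $z$ at positions $i<j<k$ with $k-i\le |q|$, then $z[i,j)$ and $z[j,k)$ are powers of $\rho$, and $q$ occurs at $j-\pi$ and $j+\pi$.
\item If two consecutive occurrences of $q$ are separated by a step $r\neq\rho$, then $\pi$ does not divide $|r|$, and $|r|>|q|-\pi$.
\item If $q$ is the shortest cover of some word, then no occurrence of $q$, in any word, is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fine and Wilf's theorem, any step of length at most $|q|-\pi$ is a power of $\rho$. This applies to both steps in (1). Since $q$ occurs in $\rho^hq$ at positions $0,\pi,\ldots,h\pi$, we get (1) and (2). If $q$ has a removable occurrence, then $2\pi\le|q|$. The prefix of $q$ of length $|q|-\pi$ then covers $q$, hence every word covered by $q$. This proves (3).
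\end{proof}

\section{Weak quasiperiodicity on finite words}\label{s:fin}

The following observation reduces our problem to bifix morphisms.

\begin{fact}[\cite{LR13}]\label{f:bifix}
A morphism which is not bifix has a finite witness and an ultimately periodic witness.
\end{fact}

Indeed, if $f(a)$ is a prefix of $f(b)$, then $f(ba)$ covers $f(bba)$ and $f(bab^\omega)$. If it is a suffix, then $f(ab)$ covers $f(abb)$ and $f(ab^\omega)$.

\medskip

Let $f$ be bifix. We call \emph{states} the proper prefixes of the words $f(a)$, including $\eps$, and we denote their set by $S$. For $s\in S$ and $u\in B^*$, let $s\cdot u$ be the state $s'$ such that $su\in f(A^*)s'$, when there is one. This defines a partial deterministic automaton. An infinite word belongs to $f(A^\omega)$ exactly when it can be read from $\eps$. Moreover $f(u)$ is a prefix of $f(w)$ only if $u$ is a prefix of $w$.

\begin{fact}\label{f:inj}
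If $s\cdot u$ and $\eps\cdot u$ are defined and equal, then $s=\eps$.
\end{fact}

\begin{proof}
There is a word $v$ such that $uv$ and $suv$ both belong to $f(A^*)$. As no image of a letter is a suffix of another, $s\in f(A^*)$. As no image of a letter is a prefix of another, $s=\eps$.
\end{proof}

In a word $z$ that can be read from $\eps$, the \emph{state of position} $i$ is $\eps\cdot z[0,i)$. The position is a \emph{cut} if its state is $\eps$. An occurrence is \emph{aligned} if it starts at a cut. Thus the aligned occurrences of $f(v)$ in $f(w)$ correspond to the occurrences of $v$ in $w$.

\begin{lemma}\label{l:aligned}
Let $f$ be bifix. If a word $q\ne f(w)$ has a covering sequence in $f(w)$ made of aligned occurrences, then the (finite or infinite) word $w$ is quasiperiodic.
\end{lemma}

\begin{proof}
If $w$ is finite, the last occurrence shows that $q=f(v)$ for some $v\neq w$, and $v$ covers $w$. If $w$ is infinite, then $w=y_1y_2\cdots$ where each $f(y_i)$ is a step of $q$. The words $y_i$ form a finite compatible set, and Fact~\ref{f:comp} applies.
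\end{proof}

For $q\in B^+$, we define a labelled graph $G_q$. Its vertices are the states $s$ such that $s\cdot q$ is defined. For each step $r$ of $q$, there is an edge labelled $r$ from the vertex $s$ to the vertex $s'$ when $s\cdot r=s'$. The label of a walk is the product of the labels of its edges. The infinite walks from $\eps$ correspond to the covering sequences of $q$ in the words of $f(A^\omega)$, the visited vertices being the states of the starting positions. In the same way, the walks from $\eps$ to a vertex $s$ with $s\cdot q=\eps$ correspond to the covering sequences in the words of $f(A^+)$.

\begin{theorem}\label{t:fin}
A bifix morphism $f$ is weakly quasiperiodic on finite words if and only if, for some $q\in B^+$, the graph $G_q$ contains a walk that starts at $\eps$, visits a vertex other than $\eps$, and ends at a vertex $s$ with $s\cdot q=\eps$.
\end{theorem}

\begin{proof}
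The condition is necessary by Lemma~\ref{l:aligned}. Conversely, assume that $f$ has no finite witness, and let $q$ cover a finite word $z=f(w)$. We show that all occurrences of $q$ in $z$ are aligned.

Let $v$ and $c$ be the shortest covers of $w$ and $z$. The word $v$ is not quasiperiodic, so neither is $f(v)$. Both $c$ and $f(v)$ are prefixes and suffixes of $z$, and $|c|\le|f(v)|$. Hence $c$ is a suffix of $f(v)$. The positions of the prefix $f(v)$ of $z$ that precede this suffix are covered by occurrences of $c$ lying inside $f(v)$. So $c$ covers $f(v)$, which forces $c=f(v)$.

The occurrences of $v$ in $w$ now give a covering sequence of aligned occurrences of $c$. By Lemma~\ref{l:three}(3), it contains all occurrences of $c$. Since $c$ is a prefix of $q$, all occurrences of $q$ are aligned.
\end{proof}

\section{Weak quasiperiodicity on infinite words}\label{s:inf}

For infinite words, a non-aligned occurrence does not always provide a witness. The morphism $a\mapsto aa$, $b\mapsto bb$ has no infinite witness \cite{LR13}, although the cover $aa$ has non-aligned occurrences in the image of $a^\omega$. We therefore need finer patterns.

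Consider a walk $s_0,s_1,\ldots,s_k$ of $G_q$, with $k\geq 1$ and edge labels $r_1,\ldots,r_k$. Assume that $s_0=\eps$, that $s_0,\ldots,s_{k-1}$ are distinct, and that $s_k=s_j$ for some $j<k$. We call this walk a \emph{cycle} if $j=0$, and a \emph{lasso} if $j\ge1$. The \emph{word} of a lasso is $r_1\cdots r_j(r_{j+1}\cdots r_k)^\omega$.

\begin{theorem}\label{t:inf}
For a bifix morphism $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is weakly quasiperiodic on infinite words;
\item $f$ has an ultimately periodic witness;
\item for some $q\in B^+$, the graph $G_q$ contains
\begin{itemize}
\item[\rm (I)] a lasso whose word is not periodic, or
\item[\rm (II)] two cycles, with labels $x$ and $x'$, such that $x$ is not a prefix of $x'x$.
\end{itemize}
\end{enumerate}
Conditions 1 and 2 are equivalent for every morphism.
\end{theorem}

The proof closes the section and relies on three lemmas. The first one was obtained for binary words $u$ in \cite[Section 6]{LR13}.

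\begin{lemma}\label{l:prim}
If a morphism $f$ has no ultimately periodic witness, then $f(u)$ is primitive for every primitive word $u$ of length at least $2$.
\end{lemma}

\begin{proof}
Assume that $f(u)$ is not primitive. Order the letters of $u$ so that the least one has an image of maximal length, and replace $u$ by its Lyndon conjugate. Then $u$ is unbordered, it begins with that letter, and $f(u)=t^k$ for some $t$ and some $k\ge2$. Write $u=u'b$ with $b$ a letter. We have $|f(u')|\ge|f(b)|$, so $|f(u')|\ge|t|$. Hence $t$ is a step of $q=f(u')$, and $q$ covers the image $t^kq^\omega$ of $w=uu'^\omega$.

By hypothesis $w$ has a cover $v$. If $|v|\ge|u|$, then $u$ is a factor of $u'^\omega$ and has period $|u|-1$. If $|v|<|u|$, an occurrence of $v$ containing position $|u|-1$ of $w$ starts strictly inside $u$. In both cases $u$ is bordered, a contradiction.
\end{proof}

\begin{lemma}\label{l:image}
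Let $f$ be bifix without ultimately periodic witness. Let $v$ cover an infinite word $w$ which contains two distinct letters. Then all occurrences of $f(v)$ in $f(w)$ are aligned.
\end{lemma}

\begin{proof}
A non-aligned occurrence lies strictly between two consecutive aligned ones. These come from consecutive occurrences of $v$ in $w$, separated by a step $t$ of $v$. The word $t$ is primitive, since otherwise its primitive root would be a step giving an intermediate occurrence of $v$. By Lemma~\ref{l:three}(1), $f(t)$ is not primitive. So $t$ is a letter by Lemma~\ref{l:prim}. Then $v$ is a power of this letter and cannot cover $w$.
\end{proof}

\begin{lemma}\label{l:sound}
If $f$ is bifix and has no ultimately periodic witness, then no graph $G_q$ satisfies {\rm (I)} or {\rm (II)}.
\end{lemma}

\begin{proof}
Fix $q$ such that $\eps$ is a vertex of $G_q$. Let $W$ be the set of ultimately periodic words $w$ such that $q$ covers $f(w)$. By hypothesis all words of $W$ are quasiperiodic. Let $Y$ be the set of words $y\in A^+$ such that $q$ covers $f(y)q$ and has exactly two aligned occurrences in it, namely as a prefix and as a suffix. If $w=y_1y_2\cdots$ with $y_i\in Y$, then $q$ covers $f(w)$ and its aligned occurrences are those at the beginnings of the factors $f(y_i)$. We first prove:
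\begin{equation}\label{e:Y}
W\subseteq Y^\omega\quad\text{and}\quad Y\text{ is compatible.}
\end{equation}

Let $w\in W$ and let $v$ cover $w$. One of the following holds:
\begin{itemize}
\item[(a)] $w=a^\omega$ for a letter $a$;
\item[(b)] all occurrences of $q$ in $f(w)$ are aligned;
\item[(c)] $q$ is a prefix of $f(v)$.
\end{itemize}
Indeed, if (a) and (c) fail, then $f(v)$ is a prefix of $q$, and (b) follows from Lemma~\ref{l:image}. In each case $q$ has infinitely many aligned occurrences in $f(w)$. Cutting at them shows that $w\in Y^\omega$.

Now take $w=yy'^\omega$ with $y,y'\in Y$. We check that $y$ is a prefix of $y'^\omega$. This is clear in case (a). In case (b), $f(y)$ and $f(y')$ are steps of $q$, and Fact~\ref{f:comp} applies. In case (c), $v$ can occur in $w$ only at the beginning of one of the factors $y,y',y',\ldots$. So $|v|\ge|y|$ and $v$ is a prefix of $y'^\omega$. This proves (\ref{e:Y}).

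\medskip

Repeating forever a cycle, or the closed part of a lasso, gives an infinite walk. It describes a covering sequence of $f(w)$ for some $w\in W$. Call the cycle or lasso \emph{faithful} if this sequence contains all aligned occurrences of $q$. A lasso never returns to $\eps$, so by (\ref{e:Y}) no lasso is faithful. The label $x'$ of any cycle belongs to $f(Y^+)$, and the label $x$ of a faithful cycle belongs to $f(Y)$. By (\ref{e:Y}) and Fact~\ref{f:comp}, $x$ is then a prefix of $x'^\omega$. The same is true when $x$ labels a cycle with one edge, because $x$ is then a prefix of $q$.

It remains to control the walks that jump over aligned occurrences. Let $\rho$ be the shortest step of $q$ and let $\pi=|\rho|$.

\medskip
Case 1: $\eps\cdot\rho=\eps$. Suppose that an edge from $s$ to $s'$ jumps over an aligned occurrence. By Lemma~\ref{l:three}(1), $s\cdot\rho^h=\eps$ and $\eps\cdot\rho^{h'}=s'$ for some $h,h'\ge1$. Hence $s'=\eps$, and $s=\eps$ by Fact~\ref{f:inj}. So there is no lasso, and each cycle is faithful or has one edge. Both (I) and (II) fail.

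\medskip
Case 2: $\eps\cdot\rho\ne\eps$ (or is undefined), and $f(y)$ is a power of $\rho$ for some $y\in Y$. The primitive root of $y$ has an image $\rho^h$, and $h\ge2$ since $\rho\notin f(A^*)$. By Lemma~\ref{l:prim}, this root is a letter $a$. Compatibility gives $Y\subseteq a^+$. So the word of any lasso is $f(a)^\omega$, and all labels of cycles are powers of $f(a)$. Again (I) and (II) fail.

\medskip
Case 3: no word of $f(Y)$ is a power of $\rho$. For $y\in Y$, the sequence of \emph{all} occurrences of $q$ in $f(y)q$ factorizes $f(y)$ into steps. Write this factorization as
\[
f(y)=\rho^{\,j(y)}\,r(y)\,t(y),
\]
where $r(y)$ is the first step different from $\rho$ and $t(y)$ is the product of the remaining steps. By Lemma~\ref{l:three}(1), in a word of $f(Y^\omega)$, the occurrences of $q$ starting at the two ends of such a factor $r(y)$ are not removable.

Assume first that $j(y)$ has the same value $j$ for all $y\in Y$. Then any walk describing a covering sequence of $f(y_1y_2\cdots)$ visits the vertex $\eps\cdot\rho^j$ at offset $j\pi$ in each factor $f(y_i)$. The vertices of a cycle are distinct, so its label consists of a single factor $f(y_i)$. Hence all cycles are faithful and (II) fails. Along a lasso, the current vertex determines the rest of the walk. Its word $z=f(y_1y_2\cdots)$ thus has equal suffixes at positions $j\pi$ and $|f(y_1)|+j\pi$. Both are preceded by $\rho^j$, so $z=f(y_1)z$ and (I) fails.

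Assume now that $j(y)$ is not constant, and let $j$ be its minimum. Choose $y_0,y_1\in Y$ with $j(y_0)=j<j(y_1)$, and put $r=r(y_0)$. The words $f(y_0^\omega)$ and $f(y_1^\omega)$ begin with $\rho^jr\rho$ and $\rho^j\rho q$ respectively. The word $r\rho$ is not longer than $\rho q$. It is not a prefix of $\rho q$, because $\rho q$ is a prefix of $\rho^\omega$ and $\pi$ does not divide $|r|$. Since each word of $f(Y)$ is a prefix of both $f(y_0^\omega)$ and $f(y_1^\omega)$, we obtain
\begin{equation}\label{e:len}
|f(y)|<j\pi+|r|+\pi\qquad\text{for all }y\in Y.
\end{equation}
For $y=y_0$ this gives $|t(y_0)|<\pi$, so $t(y_0)=\eps$. This holds for every choice of $y_0$. If $j(y)>j$, then Lemma~\ref{l:three}(2) gives
\[
|f(y)|\ge(j+1)\pi+|r(y)|+|t(y)|>j\pi+|q|+|t(y)|,
\]
and (\ref{e:len}) again yields $t(y)=\eps$. Thus every $f(y)$ ends with its step $r(y)$, and no aligned occurrence is removable. So there is no lasso and all cycles are faithful. Both (I) and (II) fail.
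\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
Lemma~\ref{l:sound} shows that 3 implies 2, and 2 trivially implies 1. Let $w$ be an infinite witness and let $q$ be the shortest cover of $f(w)$. Assume that $G_q$ satisfies neither (I) nor (II).

Suppose that $G_q$ has a lasso. Its word is then of the form $t^\omega$. There are $n\ge0$ and $m\ge1$ with $\eps\cdot t^n=(\eps\cdot t^m)\cdot t^n$, and $\eps\cdot t^m=\eps$ by Fact~\ref{f:inj}. So $q$ has an aligned occurrence at position $m|t|$. It is not removable by Lemma~\ref{l:three}(3), so the lasso returns to $\eps$, which is absurd.

Hence $G_q$ has no lasso, and every infinite walk from $\eps$ is a succession of cycles. It follows that $w\in Z^\omega$, where $f(Z)$ is the finite set of labels of cycles. As (II) fails, $Z$ is compatible. By Fact~\ref{f:comp}, $w$ is quasiperiodic, a contradiction. So 1 implies 3.

The last assertion follows from the bifix case and Fact~\ref{f:bifix}.
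\end{proof}

As an illustration, take $f:1\mapsto ab$, $2\mapsto ca$, $3\mapsto bc$ and $q=abca$. The graph $G_q$ has a cycle with one edge labelled $abca$, and a cycle $\eps,c,\eps$ labelled $abcabc$. They satisfy (II), and $123(12)^\omega$ is a witness.

\section{Complexity of weak quasiperiodicity}\label{s:cplx}

\begin{theorem}\label{t:main}
Deciding whether a morphism is weakly quasiperiodic on finite words is PSPACE-complete, and so is deciding whether it is weakly quasiperiodic on infinite words. Both problems remain PSPACE-complete when $B=\{0,1\}$.
\end{theorem}

The two halves of the proof occupy the next two subsections.

\subsection{A polynomial space algorithm}

We use the following result. It is stated in \cite{DGH} for free monoids with involution, and we do not need the involution.

\begin{theorem}[\cite{DGH}]\label{t:DGH}
One can decide in polynomial space whether a finite system of word equations has a solution satisfying given regular constraints, specified by non-deterministic finite automata.
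\end{theorem}

If $f$ is not bifix, both answers are positive. Otherwise we guess the vertices of one of the patterns of Theorem~\ref{t:fin} or Theorem~\ref{t:inf}. A cycle or a lasso has at most $|S|$ edges, and a shortest walk as in Theorem~\ref{t:fin} has at most $2|S|$ edges.

We introduce an unknown $q\in B^+$ and, for each edge $e$, unknowns $r_e\in B^+$ and $u_e,v_e\in B^*$. The equations $q=r_eu_e$ and $r_eq=qv_e$ say that $r_e$ is a step of $q$. The conditions ``$s\cdot r_e=s'$'', ``$s\cdot q$ is defined'' and ``$s\cdot q=\eps$'' are regular constraints with $|S|$ states. This is enough for finite words.

For (II), the labels $x$ and $x'$ are products of unknowns. We guess two distinct letters $\alpha,\beta$ and add the equations $x=p\alpha u$ and $x'x=p\beta u'$, with new unknowns $p,u,u'$. For (I), the word of the lasso is $xy^\omega$, where $x$ and $y$ are products of unknowns. It is periodic if and only if it has period $|y|$, that is, if and only if $x$ is a suffix of $xy$. So we guess distinct letters $\alpha,\beta$ and add $x=u\alpha p$ and $xy=u'\beta p$.

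All these systems have polynomial size. By Theorem~\ref{t:DGH} and Savitch's theorem, both problems belong to PSPACE.

\subsection{Hardness}

We start from a variant of Kozen's intersection problem for automata \cite{Koz}. As in \cite{BMMW}, the letters act injectively.

A \emph{system} consists of disjoint finite sets $Q_1,\ldots,Q_k$ with $k\ge2$, elements $\iota_i,\varphi_i\in Q_i$, an alphabet $\Sigma$, and a partial map $\delta_a$ on $Q=\bigcup Q_i$ for each $a\in\Sigma$. We require that, on each $Q_i$, the map $\delta_a$ either is the identity, or is defined on exactly one element and sends it into $Q_i$. A \emph{solution} is a word $u\in\Sigma^*$ whose letters, applied in turn, lead from $\iota_i$ to $\varphi_i$ for every $i$.

The existence of a solution is PSPACE-hard. Indeed, consider a Turing machine working on $k-1$ cells, with a unique accepting configuration. Let $Q_1$ record the control state and the head position, and let $Q_{j+1}$ record the content of cell $j$. It suffices to take one letter for each transition and each head position at which it can be performed.

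\medskip

Given a system, write $Q=\{1,\ldots,n\}$ and $N=k+1$. Let $o$ be a new letter. Let $Q(a)$ be the range of $\delta_a$ for $a\in\Sigma$, and let $Q(o)=\{\iota_1,\ldots,\iota_k\}$. The alphabet $B$ consists of a letter $\#$ and of distinct letters $a_0,\ldots,a_n$ for each $a\in\Sigma\cup\{o\}$. We call $[a]=a_0\cdots a_n$ a \emph{block}, and extend this notation to words by concatenation. For $s\in Q$, put
\[
H_a(s)=a_0\cdots a_{s-1},\qquad T_a(s)=a_s\cdots a_n .
\]
An element of $Q$ is thus encoded by the place where a block is cut. The \emph{codewords} are the following words, in which a factor $T_a(s)$ is allowed only if $s\in Q(a)$:
\begin{enumerate}
\item $T_a(s)H_b(\delta_b(s))$, for $b\in\Sigma$ such that $\delta_b(s)$ is defined;
\item $T_a(\varphi_i)\#^{N+i}H_o(\iota_{i+1})$ for $1\le i<k$, and also $T_a(\varphi_1)\#^{N+k}H_o(\iota_2)$;
\item the \emph{initial} codeword $\#^NH_o(\iota_1)$ and the \emph{final} codewords $T_a(\varphi_k)\#^N$.
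\end{enumerate}
Let $f$ map an alphabet $A$ bijectively onto the codewords. It is computable in polynomial time, and it is bifix. Indeed, when a codeword is read from the left, its first letter gives $T_a(s)$, or shows that it is initial, and the next block or run of $\#$ determines the rest. When it is read from the right, the same argument applies because each $\delta_b$ is injective.

\begin{lemma}\label{l:yes}
If the system has a solution, then $f$ has a finite witness and an infinite witness.
\end{lemma}

\begin{proof}
Let $u$ be a solution and let $m=[ou]$. The word
\[
\#^Nm\,\#^{N+1}m\,\#^{N+2}\cdots\#^{N+k-1}m\,\#^N
\]
is an image $f(y)$: its $i$th copy of $m$ is cut along the path from $\iota_i$ to $\varphi_i$. Replacing the run $\#^{N+1}$ by $\#^{N+k}$ gives another image $f(y')$. All runs have lengths between $N$ and $2N$, so $\#^Nm\#^N$ is a quasiperiod of $f(y)$ and of $f(yy'^\omega)$. The first letter of $y$ occurs only once in $y$, so $y$ is not quasiperiodic. The letter whose image has a run of length $N+1$ occurs exactly once in $yy'^\omega$, so this word is not quasiperiodic either.
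\end{proof}

\begin{lemma}\label{l:no}
If a word $q$ covers a finite or infinite word $z=f(w)$ and has a non-aligned occurrence in it, then $q$ has a factor $[ou]$ where $u$ is a solution.
\end{lemma}

\begin{proof}
Every factor of length $2$ of a codeword has one of the forms $a_ja_{j+1}$, $a_nb_0$ with $b\in\Sigma$, $a_n\#$, $\#\#$, $\#o_0$. Call any other word of length $2$ a \emph{break}. The middle of a break in $z$ is a cut.

By Fact~\ref{f:inj}, no position of $q$ can have the same state in all occurrences of $q$ in $z$. So $q$ contains no break. Nor does it contain a run $\#^\ell$ with a different letter on each side. Such a factor would be $a_n\#^\ell o_0$. The codeword containing this $a_n$ is final if $\ell=2N$ and of type 2 otherwise, and in both cases $a$ and $\ell$ determine it. This would determine the state after $a_n$. Therefore
\[
q=\#^im\,\#^j,
\]
where $m$ is non-empty and contains no $\#$.

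\medskip
Case 1: $i=j=0$. Then $z$ is a product of codewords of type 1. Split $z$ at all its breaks, and consider a piece containing a non-aligned occurrence. This piece starts at a cut and is covered by $q$. It is a sequence of blocks $[c_0],[c_1],\ldots$, truncated at its ends, and it has exactly one cut in the block $[c_h]$, at an offset $s_h\in Q(c_h)$. We have $s_h=\delta_{c_h}(s_{h-1})$, so all $s_h$ belong to the same set $Q_e$. The non-aligned occurrence starts at offset $s_0$ in a block $[c_g]$ with $s_g\ne s_0$.

Some $c_h$ with $h\ge1$ is thus a letter $b$ which is not the identity on $Q_e$. Since $q$ covers the piece, it contains a letter of $[b]$, say in its block number $d$ (counted from $0$). Comparing the first occurrence of $q$ with the non-aligned one gives $c_h=c_{g+h}$ for $0\le h\le d$, and $c_d=b$. The set $Q(b)\cap Q_e$ has one element, so $s_d=s_{g+d}$. Injectivity now gives $s_0=s_g$, a contradiction.

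\medskip
In the remaining cases, every maximal factor of $z$ without $\#$ is the factor $m$ of an occurrence of $q$. To see this, consider an occurrence covering its first letter if $j\ge1$, and its last letter if $j=0$.

\medskip
Case 2: $i=0$ and $j\ge1$. The first letter of $m$ begins a codeword, so it is not $o_0$. Each occurrence of $q$ other than the first is preceded by $\#$. It thus starts in the middle of a break and is aligned, a contradiction.

\medskip
Case 3: $i\ge1$ and $j=0$. Then $z$ begins with the initial codeword, so $i=N$ and $m$ begins with $o_0$. Since $q$ covers $z$, all maximal runs of $\#$ have length $N$. Such a run followed by $o_0$ can only be the beginning of the initial codeword. So all occurrences of $q$ are aligned, a contradiction.

\medskip
Case 4: $i\ge1$ and $j\ge1$. Again $z$ begins with the initial codeword. As $m\#$ has no break, $m=[ou]$ for some $u\in\Sigma^*$. Suppose that a copy of $m$ in $z$ has its first cut after $H_o(\iota_h)$. This holds for the first copy, with $h=1$. The next cuts follow the path labelled $u$ from $\iota_h$, up to an element $s\in Q_h$ in the last block. The codeword starting there begins with $T_a(s)\#$ for some $a$, so $s=\varphi_h$. If $h<k$, this codeword ends with $H_o(\iota_{h+1})$, at the beginning of the next copy of $m$. By induction on $h$, $u$ is a solution.
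\end{proof}

By Lemmas~\ref{l:aligned}, \ref{l:yes} and~\ref{l:no}, the morphism $f$ is weakly quasiperiodic, in either sense, exactly when the system has a solution.

To obtain a binary alphabet, let $g$ map the $j$th letter of $B$ to $00(10)^j11$. This morphism is bifix, and $00$ occurs in its images only at cuts. Any cover of an image begins with $00$. By Lemma~\ref{l:aligned}, $g(z)$ is therefore quasiperiodic if and only if $z$ is. So $gf$ and $f$ have the same witnesses, and Theorem~\ref{t:main} is proved.

\medskip

Let us apply the construction to a machine that counts in binary through all contents of its tape before accepting. All solutions then have length exponential in $k$. By Lemmas~\ref{l:aligned} and~\ref{l:no}, no polynomial in the size of $f$ bounds the length of a shortest finite witness.

\section{Quasiperiodic fixed points}\label{s:fix}

In this section $f$ is an endomorphism with $f(a)\in aA^+$, and $x=f^\omega(a)$. Let $v$ be a non-empty prefix of $x$. A \emph{return word} to $v$ is a factor $x[i,j)$ such that $i<j$ are consecutive occurrences of $v$ in $x$.

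\subsection{Morphisms generating a quasiperiodic word}

\begin{theorem}\label{t:conj}
If $f^\omega(a)$ is quasiperiodic and $f(a)$ is not a power of $a$, then $f$ is weakly quasiperiodic on infinite words.
\end{theorem}

\begin{proof}
Let $q$ cover $x$. As $q$ begins with $a$, the word $x$ is a product of return words to $a$. Each of them contains $a$ only as its first letter.

Suppose that there is only one return word $y$. Then $x=y^\omega$, $y$ is primitive, and $|y|\ge2$ because $f(a)$ is not a power of $a$. From $f(y)^\omega=y^\omega$ and $|f(y)|>|y|$, we see that $f(y)$ is not primitive. Lemma~\ref{l:prim} gives a witness.

Otherwise let $y\ne y'$ be return words to $a$ with $|y|\ge|y'|$, and let $w=yy'^\omega$. A cover of $w$ would begin with $a$, so it would have length at least $|y|$ and be a prefix of $y'^\omega$. But $y$ is not a prefix of $y'^\omega$. Hence $w$ is not quasiperiodic.

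Choose $n$ such that $q$ is a prefix of $f^n(a)$. The factor $f^n(ya)$ of $x$ has occurrences of $q$ at positions $0$ and $|f^n(y)|$. So $f^n(y)$ is a product of steps of $q$, and likewise $f^n(y')$. Thus $f^n(w)$ is quasiperiodic. As in \cite[Section 7]{LR13}, take the least $i\geq1$ such that $f^i(w)$ is quasiperiodic. Then $f^{i-1}(w)$ is a witness for $f$.
\end{proof}

\subsection{A decision procedure}

We bound the shortest quasiperiod of $x$ by desubstituting any long quasiperiod into a shorter one. This kind of descent was applied to Sturmian words in \cite{LR07}. We carry it out with the derived words and return substitutions of Durand \cite{Dur98}.

Recall that $x$ is \emph{uniformly recurrent} if each of its factors occurs infinitely often with bounded gaps. If $x$ is quasiperiodic, then $a$ occurs with bounded gaps, hence so does each $f^n(a)$, and $x$ is uniformly recurrent. We need the following known results.

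\begin{theorem}[\cite{Dur13,DHS}]\label{t:dur}
It is decidable whether $x=f^\omega(a)$ is uniformly recurrent. If $x$ is uniformly recurrent and not periodic, there is an integer $K$ such that each non-empty prefix $v$ has at most $4K^3$ return words, all of length between $|v|/K$ and $K|v|$.
\end{theorem}

The second statement combines the linear recurrence of uniformly recurrent morphic words, which follows from \cite{Dur13}, with the bounds of \cite{DHS} for linearly recurrent words.

\medskip

Assume that $x$ is uniformly recurrent, and let $v$ be a non-empty prefix. Number the return words to $v$ as $\Theta_v(1),\ldots,\Theta_v(d)$, in order of first appearance. This defines a morphism $\Theta_v$, and $x=\Theta_v(D_v)$ for an infinite word $D_v$ beginning with $1$. Each $\Theta_v(i)v$ contains exactly two occurrences of $v$, as a prefix and as a suffix. Consequently:
\begin{itemize}
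\item[$(*)$] for $i\ne j$, $\Theta_v(i)v$ is not a prefix of $\Theta_v(j)v$; and if $Z$ begins with $i$, then $\Theta_v(Z)v$ begins with $\Theta_v(i)v$.
\end{itemize}
In particular $\Theta_v$ is injective on finite and on infinite words. Since $v$ is a prefix of $f(v)$, each $f(\Theta_v(i))$ is a product of return words. So there is a unique morphism $\tau_v$ with $\Theta_v\tau_v=f\Theta_v$. It fixes $D_v$, and $|\tau_v^n(1)|$ tends to infinity. Hence $\tau_v$ determines $D_v$. As the factors of $x$ of any given length are computable, so are $\Theta_v$ and $\tau_v$.

Overlaps depend on $\Theta_v$ as well as on $D_v$. We keep track of them by the relation
\[
P_v=\{(Z,Z') : \Theta_v(Z)\text{ is a prefix of }\Theta_v(Z')\}
\]
on finite words over $\{1,\ldots,d\}$.

\begin{lemma}\label{l:P}
Let $C$ be an integer such that $C\min_i|\Theta_v(i)|\ge\max_i|\Theta_v(i)|+|v|$. Then $P_v$ is determined by its restriction to the words of length at most $C$.
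\end{lemma}

\begin{proof}
Deleting a common prefix of $Z$ and $Z'$ does not affect membership in $P_v$, and membership is obvious when one of the words is empty. So assume that $Z$ and $Z'$ begin with different letters. If $(Z,Z')\in P_v$, then $|\Theta_v(Z)|<\max_i|\Theta_v(i)|+|v|$ by $(*)$. Therefore $(Z,Z')\in P_v$ if and only if $|Z|<C$ and $(Z,Z'')\in P_v$, where $Z''$ is the prefix of $Z'$ of length $\min(C,|Z'|)$.
\end{proof}

Say that a pair $(v,v')$ of non-empty prefixes of $x$ is \emph{reducing} if $\tau_v=\tau_{v'}$, $P_v=P_{v'}$, and $|\Theta_v(i)|<|\Theta_{v'}(i)|$ for all $i$. This property is decidable by Lemma~\ref{l:P}, applied with a value of $C$ suitable for both prefixes.

\begin{lemma}\label{l:descent}
If $(v,v')$ is reducing and $x$ is quasiperiodic, then $x$ has a quasiperiod shorter than $v'$.
\end{lemma}

\begin{proof}
Let $q$ be the shortest quasiperiod of $x$ and assume that $|q|\ge|v'|$. Every occurrence of $q$ begins with $v'$. Hence $D_{v'}=Z_1Z_2\cdots$, where each $\Theta_{v'}(Z_i)$ is a step of $q$. There are finitely many distinct $Z_i$, and $(Z_i,Z_jZ_i)\in P_{v'}$ for all $i,j$ by Fact~\ref{f:comp}. Since $P_v=P_{v'}$, the words $\Theta_v(Z_i)$ form a finite compatible set. Since $D_v=D_{v'}$, their product is $x$. So the longest of them covers $x$. But $|\Theta_v(Z_i)|<|\Theta_{v'}(Z_i)|\le|q|$ for each $i$, which contradicts the choice of $q$.
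\end{proof}

\begin{theorem}\label{t:fix}
Given an endomorphism $f$ and a letter $a$ with $f(a)\in aA^+$, one can decide whether $f^\omega(a)$ is quasiperiodic.
\end{theorem}

\begin{proof}
If $x$ is not uniformly recurrent, answer no. Otherwise examine the non-empty prefixes $v'$ by increasing length. If all return words to $v'$ have length at most $|v'|$, that is, if $v'$ covers $x$, answer yes. If not, and if $(v,v')$ is reducing for some shorter prefix $v$, answer no. The answer is correct by Lemma~\ref{l:descent}.

The procedure stops when $x$ is quasiperiodic, and in particular when $x$ is periodic. When $x$ is not periodic, let $K$ be given by Theorem~\ref{t:dur}. Each $\tau_v$ is defined on at most $4K^3$ letters, and their images have length at most $K^2\max_{b\in A}|f(b)|$. Lemma~\ref{l:P} applies to every $v$ with $C=K(K+1)$. So $(\tau_v,P_v)$ takes finitely many values, and one of them is taken by two prefixes $v,v'$ with $|v'|>K^2|v|$. This pair is reducing, and the procedure stops at $v'$ at the latest.
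\end{proof}

\end{document}
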